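# Multigrid reduction-in-time convergence for advection problems: Sharp bounds and optimal coarse-grid operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Sterck, Friedhoff, Krzysik and MacLachlan proved a lower bound on the convergence factor of multigrid reduction-in-time (MGRIT) for odd-order semi-Lagrangian discretizations of linear advection with rediscretized coarse-grid operators. We show that their bound is exact at order one and sharp up to a constant at every odd order. At every even order, the convergence factor is infinite. We then drop the assumption of rediscretization and determine, up to constants, the smallest stencil with which any explicit or implicit coarse-grid operator yields mesh-independent convergence. The result covers all orders, CFL numbers and coarsening factors. Implicit operators of bounded size suffice if and only if the order is odd. As a consequence, every order admits a V-cycle of linear cost whose contraction factor is bounded independently of the CFL number and the number of levels.

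**Keywords:** parallel-in-time methods, MGRIT, Parareal, advection equations, Fourier analysis, rational approximation

## 1 Introduction

The parallel-in-time methods MGRIT [2] and Parareal [3] correct a fine-grid time-stepping operator $\Phi$ using a cheap approximation $\Psi$ of $\Phi^m$, where $m$ is the coarsening factor. For diffusion problems, the same scheme with a larger time step is usually a good choice of $\Psi$. For advection problems it usually is not [4,5,9].

De Sterck, Friedhoff, Krzysik and MacLachlan [1] traced this failure to smooth characteristic components, as Yavneh [12] had done for steady problems. Their main application is a lower bound $\check\rho_p$ on the two-level convergence factor for semi-Lagrangian schemes of odd order $p$. They give no matching upper bound. They also leave open the case of even $p$, including whether the growing modes predicted by Fourier analysis occur in initial-value problems.

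Better coarse-grid operators have been found by numerical optimization [9] and by matching truncation errors [10,11]. The evidence for their robustness is largely computational, and the construction in [10] did not succeed for even $p$. It has not been clear whether this reflects the construction or a limitation of MGRIT.

Here we address both issues. Theorem 1 gives sharp results for rediscretization at all orders. Theorems 2 and 3 treat every coarse-grid operator made of a shift, a stencil and a banded solve. At a fixed non-integer CFL number, the stencil width that is necessary and sufficient for mesh-independent convergence grows as follows.

| | explicit $\Psi$ | implicit $\Psi$ |
|---|---|---|
| $p$ odd | $m^{1/(p+1)}$ | $1$ |
| $p$ even | $m^{2/(p+2)}$ | $m^{1/(p+2)}$ |

Thus no fixed number of truncation error corrections can be robust for even $p$. On the other hand, every entry is $O(\sqrt m)$, which leads to an optimal multilevel method (Theorem 4).

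Sections 2 and 3 fix notation and describe error propagation. Section 4 treats rediscretization, and Section 5 treats general coarse-grid operators. Section 6 compares the results with earlier work, and Section 7 concludes. Technical estimates are proved in the appendices.

## 2 Preliminaries

### 2.1 MGRIT and the model problem

Consider $u_t+\alpha u_x=0$ with periodic boundary conditions, discretized as $\mathbf u_{n+1}=\Phi\mathbf u_n$ on $n_x$ spatial and $n_t$ temporal points. The CFL number is $c=\alpha\,\delta t/h$. Every $m$th time point is a C-point, where $m\ge2$ divides $n_t$.

A two-level iteration applies $\mathrm{F(CF)}^\nu$-relaxation with $\nu\ge0$, solves the C-point residual equation with $\Psi$ in place of $\Phi^m$, corrects the C-points, and applies an F-relaxation. Parareal is the case $\nu=0$.

The operators $\Phi$ and $\Psi$ are circulant, with symbols $\lambda(\omega)$ and $\mu(\omega)$ for $|\omega|\le\pi$. These may depend on $c$ and $m$, but not on $n_x$ or $n_t$. We write
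$$z=e^{-\mathrm i\omega},\qquad \Lambda=\lambda^m,\qquad g=e^{\mathrm ic\omega}\lambda,$$
and always require stability: $|\lambda|,|\mu|\le1$.

**Definition 1 (Degree).** The operator $\Psi$ has *degree at most* $d\ge1$ if $\mu=z^jP(z)/Q(z)$, where $j\in\mathbb Z$, the real polynomials $P,Q$ have degree at most $d$, and $Q\ne0$ on $|z|=1$. It is *explicit* if $Q=1$.

The shift $z^j$ is free, so following characteristics costs nothing. Applying an explicit operator of degree $d$ takes $O(dn_x)$ operations.

### 2.2 Assumptions and notation

The semi-Lagrangian scheme $\mathcal S_p^{(\delta t)}$ interpolates at the $p+1$ mesh points nearest to each departure point. Set
$$\varepsilon=\operatorname{dist}(c,\mathbb Z),\qquad \varepsilon_m=\operatorname{dist}(mc,\mathbb Z).$$
We assume $\varepsilon>0$, since otherwise $\Phi$ is a shift. Adding an integer to $c$ multiplies $\lambda$ by a power of $z$, and changing the sign of $c$ conjugates $\lambda$. Neither operation affects our results, so for these schemes we take $c=\varepsilon\in(0,\frac12]$.

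The interpolation nodes are then $\mathcal N=\{1-k,\dots,k\}$ if $p=2k-1$, and $\mathcal N=\{-k,\dots,k\}$ if $p=2k$. With the Lagrange weights $w_j$ for these nodes, define
$$g_\varepsilon(\omega)=e^{\mathrm i\varepsilon\omega}\sum_{j\in\mathcal N}w_j(\varepsilon)z^j,\qquad f(\varepsilon)=\frac1{(p+1)!}\prod_{j\in\mathcal N}|\varepsilon-j|.$$
Thus $g=g_\varepsilon$. For the rediscretized operator $\mathcal S_p^{(m\delta t)}$, the function $e^{\mathrm imc\omega}\mu$ is $g_{\varepsilon_m}$ or its conjugate.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Unless stated otherwise, constants depend only on $p$, or on $p$, $q$ and the constants in the next assumption. The letter $\kappa$ denotes a small positive constant.

**Assumption 1 (Fine-grid scheme).** The symbol $\lambda$ is a real rational function of $z$ without poles on $|z|=1$. There are an integer $p\ge1$, an even integer $q\ge p+1$ and numbers $0<b\le a\le1$ such that the following hold on $[-\pi,\pi]$.

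- (A1) $1-|g|\asymp b|\omega|^q$.
- (A2) $|(g-1)^{(j)}|\lesssim a|\omega|^{\max\{p+1-j,0\}}$ for $0\le j\le 2q$.
- (A3) Either $q=p+1$ and $a=b$, or $q>p+1$ and $\arg g=\gamma\omega^{p+1}+O(a|\omega|^{p+2})$ near $0$ with $|\gamma|\asymp a$. We call the second case *dispersive*.

By Taylor expansion, any fixed consistent scheme with rational symbol and $|\lambda|<1$ for $\omega\neq0$ satisfies this assumption with $a=b=1$. This includes method-of-lines schemes. By Lemma 2 in Appendix A, $\mathcal S_p^{(\delta t)}$ satisfies it uniformly in $c$, with
$$a=\varepsilon,\qquad (q,b)=\begin{cases}(p+1,\ \varepsilon),&p\text{ odd},\\(p+2,\ \varepsilon^2),&p\text{ even}.\end{cases}\tag{1}$$

## 3 Error propagation

Let $J$ be the lower shift matrix. One iteration multiplies the C-point error in spatial mode $\omega$ by
$$E(\omega)=\Lambda^\nu(\Lambda-\mu)J^{\nu+1}(I-\mu J)^{-1};$$
see [6,7]. The full C-point propagator $E$ has norm $\max\|E(\omega)\|_2$, with the maximum over mesh frequencies $\omega\in(2\pi/n_x)\mathbb Z$.

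The *convergence factor* $\rho$ is the least constant such that
$$|\Lambda|^\nu|\Lambda-\mu|\le\rho\,(1-|\mu|)\quad\text{for all }\omega.\tag{2}$$
If there is no such constant, $\rho=\infty$. This is the local Fourier analysis factor of [1], maximized over all frequencies. The following version of the bounds in [6,7] relates it to the initial-value problem.

**Lemma 1 (Finite grids).** If $N=n_t/m-\nu-1\ge1$, then
$$\frac{|\Lambda|^\nu|\Lambda-\mu|}{1-|\mu|+\pi/N}\le\|E(\omega)\|_2\le|\Lambda|^\nu|\Lambda-\mu|\min\Big\{N,\frac1{1-|\mu|}\Big\}.$$
In particular, $\rho=\sup_{n_x,n_t}\|E\|_2$.

*Proof.* The nonzero block of $J^{\nu+1}(I-\mu J)^{-1}$ is unitarily similar to the $N\times N$ matrix $(I-|\mu|J)^{-1}$. Its Neumann series gives the upper bound. The vector $v_j=\sin(\pi j/(N+1))$ satisfies $\|(I-J)v\|_2\le(\pi/N)\|v\|_2$, which gives the lower bound. The last claim follows because the lower bound is continuous in $\omega$ and the mesh frequencies become dense. ∎

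## 4 Rediscretized coarse-grid operators

In our notation, the lower bound of [1] is
$$\check\rho_p=\frac{mf(\varepsilon)}{f(\varepsilon_m)}-1.$$

**Theorem 1 (Convergence factor for rediscretization).** Let $\Phi=\mathcal S_p^{(\delta t)}$ and $\Psi=\mathcal S_p^{(m\delta t)}$. If $\varepsilon_m=0$, then $\rho=\infty$. Otherwise, the following hold for every $\nu\ge0$.

(i) If $p=1$, then
$$\rho=\check\rho_1=\frac{m\varepsilon(1-\varepsilon)}{\varepsilon_m(1-\varepsilon_m)}-1.$$
Hence $\rho<1$ if and only if $\varepsilon<1/(2m-1)$.

(ii) If $p$ is odd, then
$$\check\rho_p\le\rho\le\check\rho_p\Big(1+\frac{C_p}{(1+m\varepsilon)^{2/(p+1)}}\Big),\qquad \rho\asymp\min\{1,m\varepsilon\}\,\frac{m\varepsilon}{\varepsilon_m}.$$

(iii) If $p$ is even, then $\rho=\infty$. More precisely, for all $N\ge1$ and all sufficiently large $n_x$,
$$\|E\|_2\asymp\min\{N^{1/(p+2)},\,n_x\}.$$
Here the constants and the threshold for $n_x$ depend on $p,m,c,\nu$.

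*Proof.* We use Lemmas 2 and 3 of Appendix A. If $\varepsilon_m=0$, then $|\mu|=1$, while $0<|\Lambda|<1$ for small $\omega\ne0$. So $\rho=\infty$.

Now let $\varepsilon_m>0$, and put $y=2\sin(\omega/2)$, $f=f(\varepsilon)$ and $f_m=f(\varepsilon_m)$. For odd $p$, Lemma 2 gives
$$1-|\mu|\ge f_my^q,\qquad|\Lambda-\mu|\le(mf+f_m)|\omega|^q.\tag{3}$$
It also gives $1-|\mu|\sim f_m\omega^q$ and $|\Lambda-\mu|\sim(mf-f_m)\omega^q$ as $\omega\to0$. Thus $\rho\ge\check\rho_p$, which is the bound of [1].

(i) We have $\Lambda=\mathbb Ez^X$ and $\mu=\mathbb Ez^Y$. Here $X$ is binomial with parameters $(m,\varepsilon)$, and $Y$ has mean $m\varepsilon$ and is supported on the two adjacent integers. For integers $n\ge0$,
$$z^n=1+n(z-1)+(z-1)^2\sum_{j\ge1}(n-j)_+z^{j-1}.$$
Therefore $\Lambda-\mu=(z-1)^2\sum_jt_jz^{j-1}$, where $t_j=\mathbb E(X-j)_+-(m\varepsilon-j)_+$. Jensen's inequality gives $t_j\ge0$, and
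$$\sum_j t_j=\tfrac12(\operatorname{Var}X-\operatorname{Var}Y)=mf-f_m.$$
So $|\Lambda-\mu|\le(mf-f_m)y^2$, and (3) gives $\rho\le\check\rho_1$.

If $m\varepsilon<1$, then $\check\rho_1=(m-1)\varepsilon/(1-m\varepsilon)$. If $m\varepsilon\ge1$, then $m\varepsilon(1-\varepsilon)\ge\frac12$, so $\check\rho_1\ge1$. The threshold follows.

(ii) Put $R=mf/f_m\asymp m\varepsilon/\varepsilon_m$. Lemma 3 gives $\check\rho_p=R-1\gtrsim\min\{1,m\varepsilon\}R$. For $m\varepsilon>\frac12$, the bound $\rho\lesssim R$ follows from (3).

For $m\varepsilon\le\frac12$, write $g_x=1-xH(x,\omega)$. By (11), $|H|+|\partial_xH|\lesssim|\omega|^q$ for $0\le x\le\frac12$. Hence
$$|\Lambda-\mu|=|g_\varepsilon^m-g_{m\varepsilon}|\lesssim(m\varepsilon)^2|\omega|^q,$$
and so $\rho\lesssim m\varepsilon R$. This proves $\rho\asymp\check\rho_p\asymp\min\{1,m\varepsilon\}R$.

It remains to refine the upper bound when $m\varepsilon>1$. Define $\omega_1$ by $(2\omega_1/\pi)^q=2/(mf)$. By (3), the quotient $|\Lambda-\mu|/(1-|\mu|)$ is at most $(R+1)(1+C\omega_1^2)$ for $|\omega|\le\omega_1$. For $|\omega|\ge\omega_1$, it is at most $2/(f_my^q)\le R$. Since $\omega_1\asymp(m\varepsilon)^{-1/q}$ and $R-1\gtrsim m\varepsilon$, the claim follows.

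(iii) By Lemma 2, $1-|\mu|\asymp|\omega|^{p+2}$ and
$$|\Lambda-\mu|=|mf\pm f_m|\,|\omega|^{p+1}+O(|\omega|^{p+2}).$$
The leading coefficient is nonzero by Lemma 3. Lemma 1 now gives
$$\|E(\omega)\|_2\lesssim\min\{N|\omega|^{p+1},|\omega|^{-1}\},$$
together with the reverse inequality for $0<|\omega|\le\omega_0$, for some $\omega_0>0$. The upper bound follows because nonzero mesh frequencies satisfy $|\omega|\ge2\pi/n_x$. For the lower bound, take a mesh frequency in $[\omega_*/2,\omega_*]$, where $\omega_*=\max\{\omega_0N^{-1/(p+2)},2\pi/n_x\}$. ∎

Part (iii) answers the question in the remark on dispersive discretizations in [1]. The growing modes do occur in initial-value problems. The norm grows like $n_t^{1/(p+2)}$ when $n_t\asymp n_x$, and it reaches the size $h^{-1}$ only when $N\gtrsim n_x^{p+2}$.

**Remark 1 (Equality fails for odd $p\ge3$).** Take $c=1/(m+1)$ and put $u=1-g$. Then $e^{\mathrm imc\omega}\mu=\bar g$ and $\check\rho_p=m-1$. Moreover,
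$$\Big(\frac{|\Lambda|^\nu|\Lambda-\mu|}{1-|\mu|}\Big)^2=(m-1)^2+(m+1)^2\Big(\frac{\operatorname{Im}u}{\operatorname{Re}u}\Big)^2+O(\omega^q).$$
By (11), $\operatorname{Im}u/\operatorname{Re}u\sim\frac q{q+1}(\varepsilon-\frac12)\omega$. Since $q\ge4$, it follows that $\rho>\check\rho_p$.

## 5 General coarse-grid operators

### 5.1 The optimal degree

Fix $\nu\ge0$ and $0<\eta<1$. Let $d_{\rm imp}$ be the least $d\ge1$ for which some $\Psi$ of degree at most $d$ has $\rho\le\eta$. Define $d_{\rm exp}$ in the same way for explicit operators. The restriction $\eta<1$ is natural, because $\Psi=0$ already gives $\rho=1$. In Sections 5.1 and 5.2 and in Appendix C, constants may also depend on $\eta$ and $\nu$.

**Theorem 2 (Optimal degree for general schemes).** Suppose Assumption 1 holds and $mb\ge1$. Put $\sigma=(mb)^{-1/q}$ and $D=ma\sigma^{p+1}\ge1$. Then
$$d_{\rm imp}\asymp D,\qquad d_{\rm exp}\asymp D/\sigma.$$
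In particular, for a fixed scheme, $d_{\rm imp}\asymp m^{1-(p+1)/q}$ and $d_{\rm exp}\asymp m^{1-p/q}$.

The modes that survive one coarse step have $|\omega|\lesssim\sigma$, and $D$ measures the phase error accumulated on them.

**Theorem 3 (Optimal degree for semi-Lagrangian schemes).** Let $\Phi=\mathcal S_p^{(\delta t)}$. The following hold uniformly in $m\ge2$ and $c\notin\mathbb Z$.

(i) If $p$ is odd, then $d_{\rm imp}\asymp1$ and $d_{\rm exp}\asymp1+(m\varepsilon)^{1/(p+1)}$.

(ii) If $p$ is even and $m\varepsilon^2\ge1$, then
$$d_{\rm imp}\asymp\varepsilon^{-1}(m\varepsilon^2)^{1/(p+2)},\qquad d_{\rm exp}\asymp\varepsilon^{-1}(m\varepsilon^2)^{2/(p+2)}.$$

(iii) If $p$ is even and $m\varepsilon^2<1$, then
$$d_{\rm imp}\asymp d_{\rm exp}\asymp n_*:=1+m\varepsilon+\frac{\log m}{\log\big(2+\frac{\log m}{m\varepsilon}\big)}.$$

Every quantity in Theorem 3 is $O(\sqrt m)$. For even $p$, this order is attained at $\varepsilon\asymp m^{-1/2}$. Robustness over all CFL numbers therefore requires degree $\asymp\sqrt m$, whether or not $\Psi$ is implicit.

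The lower bounds in both theorems follow from Proposition 1 and (1), except for the logarithmic term in $n_*$, which is treated in Appendix C. The upper bounds follow from Proposition 2.

### 5.2 Lower bounds

We use Bernstein's inequality: a trigonometric polynomial $T$ of degree $d$ satisfies $\|T'\|_\infty\le d\|T\|_\infty$.

**Proposition 1 (Necessary degree).** Suppose Assumption 1 holds, and let $\Psi$ have degree at most $d$ and $\rho\le\eta<1$. Put $\sigma=(mb)^{-1/q}$ and $\omega_0=\min\{1,\sigma\}$.

(a) If $\Psi$ is explicit, then $d\gtrsim1/\sigma$.

(b) In the dispersive case, $d\gtrsim ma\,\omega_0^{p+1}$. If $\Psi$ is also explicit, then $d\gtrsim ma\,\omega_0^p$.

*Proof.* Consider any frequency at which
$$(\nu+1)(1-|\Lambda|)\le\tfrac14(1-\eta).\tag{4}$$
There, $|\Lambda|\ge\frac34$ and $|\Lambda|^\nu-\eta\ge\frac34(1-\eta)$. Inserting $1-|\mu|\le1-|\Lambda|+|\Lambda-\mu|$ in (2) gives
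$$|\Lambda-\mu|\le\frac{4(1-|\Lambda|)}{3(1-\eta)}\le\frac13.\tag{5}$$
By (A1), condition (4) holds for $|\omega|\le\omega_1:=\theta\omega_0$, where $\theta$ is a small constant.

(a) The function $1-|\mu|^2$ is a trigonometric polynomial of degree at most $d$ with values in $[0,1]$. By (5) and (A1), it vanishes to order at least $q$ at $0$. Taylor's theorem and Bernstein's inequality give $1-|\mu|^2\le(d|\omega|)^q/q!$.

Near $0$ we have $|\Lambda|^\nu>\eta$, so (2) gives $|\Lambda-\mu|\le1-|\mu|$. Hence
$$1-|\Lambda|\le2(1-|\mu|)\le 2(d|\omega|)^q/q!.$$
Letting $\omega\to0$ yields $mb\lesssim d^q$.

(b) On $[0,\omega_1]$, inequality (5) gives $|\mu|\ge\frac5{12}$ and $|\arg(\mu/\Lambda)|<\frac\pi2$. Apply the second difference
$$\Delta\psi=\psi(\omega_1)-2\psi(\omega_1/2)+\psi(0)$$
to continuous branches of the arguments. It annihilates linear functions, and hence the contribution of any shift. For small $\theta$, (A3) gives $|\Delta\arg\Lambda|\ge\kappa\,ma\,\omega_1^{p+1}$. Therefore
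$$\kappa\,ma\,\omega_1^{p+1}\le|\Delta\arg\mu|+2\pi.\tag{6}$$

Split $P$ and $Q$ into linear factors. Along an arc of the unit circle avoiding $z_i$, the argument of $z-z_i$ changes by at most $2\pi$. There are at most $2d$ factors, so $|\Delta\arg\mu|\le8\pi d$. Since $d\ge1$, the first claim follows from (6).

If $Q=1$, Bernstein's inequality gives $|\frac{\mathrm d}{\mathrm d\omega}\arg P|\le\frac{12}5d$ on $[0,\omega_1]$. So $|\Delta\arg\mu|\le3d\omega_1$. Part (a) and $d\geq1$ give $d\omega_0\gtrsim1$, which absorbs the term $2\pi$ in (6). ∎

### 5.3 Improved coarse-grid operators

We construct operators satisfying
$$|\Lambda-\mu|\le\eta\,(1-|\Lambda|)\quad\text{for all }\omega,\tag{7}$$
where $0<\eta\le\frac12$. This implies $1-|\mu|\ge(1-\eta)(1-|\Lambda|)$. So $\Psi$ is stable, and $\rho\le2\eta$ for every $\nu$.

**Proposition 2 (Sufficient degree).** In each case of Theorems 2 and 3, there is an operator of the stated type that satisfies (7) and whose degree is at most $C\eta^{-1/q}$ times the stated quantity. The constant $C$ does not depend on $\eta$.

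*Proof.* Put $A=ma$. Steps 1–3 treat $mb\ge1$, and Step 4 treats the remaining semi-Lagrangian cases.

*Step 1: derivative bounds.* Let $j_0$ be an integer nearest to $mc$, and set
$$F=z^{-j_0}\Lambda=e^{\mathrm i(j_0-mc)\omega}g^m,\qquad x=|\omega|/\sigma,\qquad\Gamma=A^{1/(p+1)}+A|\omega|^p\ge1.$$
By (A2), $m|g^{(j)}|\lesssim\Gamma^j$ for $1\le j\le2q$. By (A1), $|g|^{m-l}\lesssim e^{-\kappa x^q}$ for $0\le l\le\min\{m,2q\}$. The chain and product rules give
$$\sigma^j|F^{(j)}|\lesssim(\sigma\Gamma)^je^{-\kappa x^q},\qquad\sigma\Gamma=D^{1/(p+1)}+Dx^p\ge1.$$
We have $\sigma\Gamma\le2D(x+1/D)^{1/2}$ for $x\le1$, and $\sigma\Gamma\le2Dx^p$ for $x\ge1$. Consequently
$$(1+x)^{4q}\sigma^j|F^{(j)}|\lesssim D^{2q}\min\{1,x+1/D\}^q,\qquad0\le j\le2q.\tag{8}$$
Also, (A1) gives
$$1-|\Lambda|\gtrsim\min\{1,x\}^q.\tag{9}$$

*Step 2: explicit operators.* By (8), Lemma 4 of Appendix B applies to $F$ with $W=D/\sigma$. For $n\ge W$, it gives a trigonometric polynomial $T$ of degree at most $qn$ with
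$$|F-T|\lesssim(W/n)^q\min\{1,x\}^q.$$
Take $n=\lceil C\eta^{-1/q}W\rceil$ and $\mu=z^{j_0}T$. Then (9) gives (7), and $\Psi$ is explicit of degree at most $2qn$.

*Step 3: implicit operators.* We first stretch the frequencies $|\omega|\lesssim\sigma$ over a fixed part of the circle. Define a diffeomorphism $\omega\leftrightarrow\phi$ of the circle by $\tan(\omega/2)=\sigma\tan(\phi/2)$. Then $|\phi|\asymp\min\{1,x\}$, and
$$e^{-\mathrm i\phi}=\frac{z-\zeta}{1-\zeta z},\qquad\zeta=\frac{1-\sigma}{1+\sigma}\in[0,1).$$
In the variable $\xi=\omega/\sigma$,
$$\frac{\mathrm d}{\mathrm d\phi}=\Big(\cos^2\frac{\sigma\xi}2+\sigma^{-2}\sin^2\frac{\sigma\xi}2\Big)\frac{\mathrm d}{\mathrm d\xi}.$$
The coefficient and its $\xi$-derivatives are $O((1+x)^2)$. Hence (8) shows that $G(\phi)=F(\omega(\phi))$ satisfies
$$|G^{(2q)}|\lesssim D^{2q}\min\{1,|\phi|+1/D\}^q.$$
Apply Lemma 4 to $G$, with $1$ in place of $\sigma$ and with $W=D$. This gives $T$ of degree at most $qn$ with $|G-T|\lesssim(D/n)^q\min\{1,x\}^q$.

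Take $n=\lceil C\eta^{-1/q}D\rceil$ and $\mu=z^{j_0}T(\phi(\omega))$. Then (7) holds. The denominator of $\mu$ is $[(z-\zeta)(1-\zeta z)]^{qn}$, and its degree is at most $2qn$.

*Step 4: semi-Lagrangian schemes with $mb<1$.* Take the explicit operator
$$\mu=\sum_{j=0}^n\binom mj(\lambda-1)^j,$$
which has degree at most $pn$. Since $|\lambda-1|\lesssim\varepsilon|\omega|$, each omitted term is at most $(C_1A/n)^j(|\omega|/\pi)^j$ for a constant $C_1$. For $n\ge\max\{q,2C_1,2C_1A\}$, it follows that
$$|\Lambda-\mu|\le2(C_1A/n)^{n+1}(|\omega|/\pi)^q,\qquad\text{while}\qquad1-|\Lambda|\gtrsim mb|\omega|^q.$$

If $p$ is odd, then $mb=A<1$. The ratio of these quantities is $O(2^{-n})$, so $n\asymp1+\log(1/\eta)$ suffices.

If $p$ is even, then $mb=A^2/m$, and the ratio is $O\big(m(C_1A/n)^{n-1}\big)$. With $t=(\log m)/A$, we have
$$\frac{n_*}A\ge1+\frac t{\log(2+t)}\ge\frac12\sqrt{2+t}.$$
For $n=\lceil C_2\eta^{-1/q}n_*\rceil$ and large $C_2$, this gives
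$$(n-1)\log\frac n{C_1A}\ge\frac n4\log(2+t)\ge\frac{C_2}4\eta^{-1/q}\log(2m).$$
Increasing $C_2$ if necessary, we obtain (7). ∎

### 5.4 Multilevel convergence

Let $\hat e_n(\omega)$ be the unitary spatial Fourier transform of the error at time $t_n$, and define
$$\|e\|_*^2=\sum_\omega\max_n|\hat e_n(\omega)|^2.$$
This norm lies between $\max_n\|e_n\|_2$ and the space-time $\ell^2$-norm.

**Theorem 4 (Optimal V-cycle).** Let $\Phi=\mathcal S_p^{(\delta t)}$, with any $p\ge1$ and $c\notin\mathbb Z$, and let $m\ge2$, $\nu\ge0$ and $0<\eta<1$. There are explicit coarse-grid operators for which the MGRIT V-cycle, with any number of levels, reduces $\|e\|_*$ by a factor of at most $\eta$. Given their stencils, one cycle costs $O(n_xn_t)$ operations, with a constant depending only on $p,\nu,\eta$.

*Proof.* Put $\Lambda_l=\lambda^{m^l}$, $\mu_0=\lambda$, $\eta_0=0$, and $\eta_l=\eta/(20l^2)$ for $l\ge1$. Proposition 2, with $m^l$ in place of $m$, gives explicit symbols $\mu_l$ satisfying $|\Lambda_l-\mu_l|\le\eta_l(1-|\Lambda_l|)$. Their degrees are $O(\eta^{-1/2}\,l\,m^{l/2})$. Level $l$ has $n_t/m^l$ time points and $\sum_l l\,m^{-l/2}=O(1)$, which proves the cost bound.

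With $t=|\Lambda_l|$, convexity gives
$$|\mu_l^m-\Lambda_{l+1}|\le(t+\eta_l(1-t))^m-t^m\le\eta_l(1-t^m).$$
Therefore
$$|\mu_l^m-\mu_{l+1}|\le\rho_l(1-|\mu_{l+1}|),\qquad\rho_l=2(\eta_l+\eta_{l+1}).$$
For each spatial mode, the matrix $T_l=(\mu_l^m-\mu_{l+1})J(I-\mu_{l+1}J)^{-1}$ thus satisfies $\|T_l\|_\infty\le\rho_l$.

The V-cycle error propagator on level $l$ is
$$\mathcal E_l=P_l\big[T_l+\mathcal E_{l+1}(I-T_l)\big](\mu_l^mJ)^\nu R_l,$$
with $\mathcal E_l=0$ on the coarsest level. Here $R_l$ is injection to the C-points, and $P_l$ extends C-point values by F-relaxation. Both have $\infty$-norm at most one. Hence
$$1+\|\mathcal E_l\|_\infty\le(1+\rho_l)(1+\|\mathcal E_{l+1}\|_\infty).\tag{10}$$
Since $\sum_l\rho_l\le\eta/2$, we obtain $\|\mathcal E_0\|_\infty\le e^{\eta/2}-1\le\eta$ for every mode. Squaring and summing over the modes completes the proof. ∎

## 6 Comparison to existing literature

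For odd $p$, the theorem "Convergence factor lower bound" of [1] gives the lower bound in Theorem 1(ii), up to a factor $1+O(h)$ on a given mesh. It also shows that $\check\rho_p>1$ for $\varepsilon>2/(3m)$. The upper bounds, the exact threshold for $p=1$ and part (iii) are new.

Non-robustness of directly discretized coarse-grid operators is proved for a class of method-of-lines schemes in [11]. A lower bound caused by spatial coarsening appears in [14]. Proposition 1 differs from these results in that it assumes nothing about how $\Psi$ is derived.

The use of wider stencils along characteristics comes from [9]. The use of an implicit correction of fixed width comes from [10], following [12]. Theorem 3(i) proves that implicit operators of fixed width can be robust at every odd order, and that explicit ones cannot. Our operators differ from those of [10], whose uniform convergence we do not claim. Parts (ii) and (iii) show that the failure for even $p$ is shared by all operators of fixed degree.

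Multilevel $\ell^2$-bounds are given in [13], and [8] explains why two-level $\ell^2$-bounds do not pass easily to V-cycles. Inequality (10) is a standard perturbation argument, applied in a norm in which interpolation does not increase the error.

Theorem 2 shows that a fixed scheme admits robust coarse-grid operators of bounded degree exactly when $q=p+1$. For explicit schemes, this is Thomée's criterion for maximum-norm stability [15]. The spreading of the stencil of $\Phi^m$ is described by the Green's function estimates in [16,17].

The constructions use classical tools. Lemma 4 is a weighted Jackson-type estimate. The approximation of $x^m$ by polynomials of degree $O(\sqrt m)$ is due to Newman and Rivlin [18], and Step 3 adapts the idea of rational approximation with repeated poles [19].

## 7 Conclusions

We have determined the convergence factor of rediscretized MGRIT for semi-Lagrangian schemes exactly for $p=1$ and for even $p$. For odd $p\ge3$, we have determined it up to a factor that is bounded and tends to one as $m\varepsilon\to\infty$. We do not have a closed formula in that case.

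For general coarse-grid operators, the optimal degree is now known up to constants for all orders, CFL numbers and coarsening factors. Numerical dispersion forces this degree to grow with $m$, but slowly enough that a V-cycle of linear cost still exists.

The constants have not been optimized. The lower bounds concern stencil extent, so they do not cover sparse non-contiguous stencils or FFT-based operators. Variable wave speeds and inflow boundaries remain open.

## References

1. De Sterck H, Friedhoff S, Krzysik OA, MacLachlan SP. Multigrid reduction-in-time convergence for advection problems: A Fourier analysis perspective. *Numer Linear Algebra Appl*, doi:10.1002/nla.2593; arXiv:2208.01526.
2. Falgout RD, Friedhoff S, Kolev TV, MacLachlan SP, Schroder JB. Parallel time integration with multigrid. *SIAM J Sci Comput* 36 (2014).
3. Lions JL, Maday Y, Turinici G. Résolution d'EDP par un schéma en temps « pararéel ». *C R Acad Sci Paris* 332 (2001).
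4. Gander MJ, Vandewalle S. Analysis of the parareal time-parallel time-integration method. *SIAM J Sci Comput* 29 (2007).
5. Ruprecht D. Wave propagation characteristics of Parareal. *Comput Vis Sci* 19 (2018).
6. Dobrev VA, Kolev T, Petersson NA, Schroder JB. Two-level convergence theory for multigrid reduction in time (MGRIT). *SIAM J Sci Comput* 39 (2017).
7. Southworth BS. Necessary conditions and tight two-level convergence bounds for Parareal and multigrid reduction in time. arXiv:1810.07292.
8. Southworth BS, Mitchell W, Hessenthaler A, Danieli F. Tight two-level convergence of linear Parareal and MGRIT: Extensions and implications in practice. arXiv:2010.11879.
9. De Sterck H, Falgout RD, Friedhoff S, Krzysik OA, MacLachlan SP. Optimizing multigrid reduction-in-time and Parareal coarse-grid operators for linear advection. arXiv:1910.03726.
10. De Sterck H, Falgout RD, Krzysik OA. Fast multigrid reduction-in-time for advection via modified semi-Lagrangian coarse-grid operators. arXiv:2203.13382.
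11. De Sterck H, Falgout RD, Krzysik OA, Schroder JB. Efficient multigrid reduction-in-time for method-of-lines discretizations of linear advection. arXiv:2209.06916.
12. Yavneh I. Coarse-grid correction for nonelliptic and singular perturbation problems. *SIAM J Sci Comput* 19 (1998).
13. Hessenthaler A, Southworth BS, Nordsletten D, Röhrle O, Falgout RD, Schroder JB. Multilevel convergence analysis of multigrid-reduction-in-time. arXiv:1812.11508.
14. Angel J, Götschel S, Ruprecht D. Impact of spatial coarsening on Parareal convergence for the linear advection equation. arXiv:2111.10228.
15. Thomée V. Stability of difference schemes in the maximum-norm. *J Differential Equations* 1 (1965).
16. Coulombel JF, Faye G. Generalized Gaussian bounds for discrete convolution powers. arXiv:2012.09437.
17. Coulombel JF. The Green's function of the Lax–Wendroff and Beam–Warming schemes. arXiv:2201.02371.
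18. Newman DJ, Rivlin TJ. Approximation of monomials by lower degree polynomials. *Aequationes Math* 14 (1976).
19. Saff EB, Schönhage A, Varga RS. Geometric convergence to $e^{-z}$ by rational functions with real poles. *Numer Math* 25 (1976).
20. Després B. Uniform asymptotic stability of Strang's explicit compact schemes for linear advection. *SIAM J Numer Anal* 47 (2009).
21. Charles F, Després B, Mehrenberger M. Enhanced convergence estimates for semi-Lagrangian schemes: Application to the Vlasov–Poisson equation. *SIAM J Numer Anal* 51 (2013).
22. Krzysik OA. PhD thesis, Monash University (2021).

## Appendix A Eigenvalue estimates

Identities like (11) occur in the stability theory of Strang's schemes; see [20,21]. We include a derivation because we need uniformity in $\varepsilon$. Note that $f(\varepsilon)\asymp\varepsilon$ on $[0,\frac12]$.

**Lemma 2 (Semi-Lagrangian symbols).** Let $0\le\varepsilon\le\frac12$, $|\omega|\le\pi$ and $y=2\sin(\omega/2)$. Then $g_\varepsilon(0)=1$ and
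$$g_\varepsilon'(\omega)=(p+1)f(\varepsilon)\,y^p\cdot\begin{cases}-e^{\mathrm i(\varepsilon-1/2)\omega},&p\text{ odd},\\ \mathrm i\,e^{\mathrm i\varepsilon\omega},&p\text{ even}.\end{cases}\tag{11}$$
Furthermore, with $q$ as in (1),
$$2\beta y^q\le1-|g_\varepsilon|^2\le2\beta y^q(1+Cy^2),\tag{12}$$
where $\beta=f(\varepsilon)$ for odd $p$ and $\beta=\frac{p+1}{p+2}\,\varepsilon f(\varepsilon)$ for even $p$.

*Proof.* Let $\Pi(x)=\prod_{j\in\mathcal N}(x-j)$, and let $\bar\jmath$ be the midpoint of $\mathcal N$. We have $(\varepsilon-j)w_j=\Pi(\varepsilon)/\Pi'(j)$. The divided difference of $j\mapsto z^j$ is
$$\sum_{j\in\mathcal N}\frac{z^j}{\Pi'(j)}=\frac{(-\mathrm iy)^p}{p!}\,e^{-\mathrm i\bar\jmath\omega}.$$
Differentiating $g_\varepsilon$ and using $\Pi(\varepsilon)=(-1)^k(p+1)!f(\varepsilon)$ gives (11).

It follows that $-(|g_\varepsilon|^2)'=2(p+1)f(\varepsilon)y^pS$. Here $S=\sum_j w_j\cos((j-\frac12)\omega)$ for odd $p$, and $S=\sum_j w_j\sin(j\omega)$ for even $p$. The central-difference interpolation formulas of Bessel and Stirling give, respectively,
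$$S=\cos\frac\omega2\sum_{l=0}^{k-1}\frac{y^{2l}}{(2l)!}\prod_{j=1}^l\Big[\big(j-\tfrac12\big)^2-\big(\varepsilon-\tfrac12\big)^2\Big]$$
and
$$S=\varepsilon\sin\omega\sum_{l=0}^{k-1}\frac{y^{2l}}{(2l+1)!}\prod_{j=1}^l(j^2-\varepsilon^2).$$
Both sums over $l$ lie between $1$ and $1+Cy^2$. Integrating, with $\cos(\omega/2)\,\mathrm d\omega=\mathrm dy$ and $\sin\omega\,\mathrm d\omega=y\,\mathrm dy$, gives (12). ∎

Equation (11) implies (A2) and (A3), and (12) implies (A1), with the parameters in (1).

For odd $p$, the first inequality of the next lemma is in [22].

**Lemma 3 (Error constants).** For $\varepsilon>0$, we have $mf(\varepsilon)>f(\varepsilon_m)$. If $p$ is odd, then
$$mf(\varepsilon)\ge\Big(1+\frac{\min\{1,m\varepsilon\}}{p+1}\Big)f(\varepsilon_m).$$

*Proof.* For $p=2k-1$ and $x\in[0,1]$,
$$(p+1)!f(x)=\prod_{j=0}^{k-1}(j+x)(j+1-x)=x(k-x)\prod_{j=1}^{k-1}(j^2-x^2).$$
So $f$ is symmetric about $\frac12$ and increasing on $[0,\frac12]$, while $f(x)/(x(k-x))$ is nonincreasing.

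If $m\varepsilon\le1$, then $f(\varepsilon_m)=f(m\varepsilon)$. The claim holds trivially when this vanishes, and otherwise
$$\frac{mf(\varepsilon)}{f(m\varepsilon)}\ge\frac{k-\varepsilon}{k-m\varepsilon}\ge1+\frac{m\varepsilon}{2k}.$$
If $m\varepsilon>1$, then $mf(\varepsilon)\ge mf(1/m)\ge2f(\frac12)\ge2f(\varepsilon_m)$.

For $p=2k$, we have $(p+1)!f(x)=x\prod_{j=1}^k(j^2-x^2)$. On $(0,\frac12]$, the function $f(x)/x$ is strictly decreasing, and $f'/f\ge\pi\cot\pi x\ge0$. If $m\varepsilon\le\frac12$, then $mf(\varepsilon)>f(m\varepsilon)=f(\varepsilon_m)$. Otherwise, $mf(\varepsilon)\ge mf(\frac1{2m})>f(\frac12)\ge f(\varepsilon_m)$. ∎

## Appendix B Weighted trigonometric approximation

In this appendix, $|\omega|$ is the distance from $\omega$ to $2\pi\mathbb Z$.

**Lemma 4 (Approximation with a prescribed zero).** Let $0<\sigma\le1$ and $W\ge1/\sigma$. Suppose that $F\in C^{2q}$ is $2\pi$-periodic and
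$$|F^{(2q)}|\le MW^{2q}v,\qquad v(\omega)=\min\Big\{1,\frac{|\omega|+1/W}\sigma\Big\}^q.$$
For each integer $n\ge W$, there is a trigonometric polynomial $T$ of degree at most $qn$ such that
$$|F-T|\le C_qM\,(W/n)^q\min\{1,|\omega|/\sigma\}^q.$$
If $F(-\omega)=\overline{F(\omega)}$, then $T$ can be chosen with real Fourier coefficients.

*Proof.* Assume $M=1$. Fix a Schwartz function $K$ whose Fourier transform is supported in $[-1,1]$ and equals one near $0$. Then
$$T_0(\omega)=\int_{\mathbb R}F(\omega-t/n)K(t)\,\mathrm dt$$
has degree at most $n$. The integral of $K$ is one and its higher moments vanish. Also, $v(\omega-s)\le(1+W|s|)^qv(\omega)$. Taylor's theorem therefore shows that $e=F-T_0$ satisfies
$$|e^{(j)}(\omega)|\lesssim n^j(W/n)^{2q}v(\omega),\qquad0\le j\le q.\tag{13}$$

Let $U$ be the Taylor polynomial of degree $q-1$ of $t\mapsto e(n^{-1}\arcsin t)$ at $t=0$. By (13), its coefficients are $O((W/n)^{2q}v(0))$. Put $T=T_0+U(\sin n\omega)$. Then $F-T$ vanishes to order $q$ at $0$. It also satisfies (13), because $v\ge v(0)$.

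For $|\omega|\ge1/n$, use (13) with $j=0$ and the inequality $v(\omega)\le(2n/W)^q\min\{1,|\omega|/\sigma\}^q$. For $|\omega|\le1/n$, Taylor's theorem and (13) with $j=q$ give
$$|F-T|\lesssim|\omega|^qn^q(W/n)^{2q}(W\sigma)^{-q}=(W/n)^q(|\omega|/\sigma)^q.$$
Finally, averaging $T(\omega)$ and $\overline{T(-\omega)}$ gives real coefficients. ∎

## Appendix C Remainder of the proof of Theorem 3

Let $p=2k$ and $m\varepsilon^2<1$, and put $A=m\varepsilon$ and $\ell=\log m$. Suppose that $\Psi$ has degree at most $d$ and $\rho\le\eta$. Proposition 1 gives $d\gtrsim1+A$. It remains to prove
$$d\,\log(2+\ell/A)\gtrsim\ell.\tag{14}$$
This is immediate if $m$ is bounded, if $A>\ell$, or if $d>\ell$. So assume that $A,d\le\ell$ and that $m$ is large.

The idea is that $\Lambda$ satisfies a first-order differential equation, and a rational function of low degree cannot nearly satisfy it. A dot denotes $z\,\mathrm d/\mathrm dz$, and $\|\cdot\|$ is the maximum norm on the unit circle. The Lagrange weights satisfy $|w_j|\lesssim\varepsilon$ for $j\ne0$, and $|w_k|\asymp\varepsilon$. Hence, for a constant $R_0\ge1$,
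$$|\lambda-1|\lesssim\varepsilon|z|^k\quad(|z|\ge1),\qquad|\dot\lambda|\gtrsim\varepsilon|z|^k\quad(|z|\ge R_0).\tag{15}$$

*A small Laurent polynomial.* Since $1-|\Lambda|\lesssim m\varepsilon^2\le\ell^2/m$, condition (4) holds on the whole circle. By (5), $\|\Lambda-\mu\|\le m^{-1/2}$.

By (15), $\lambda$ has winding number zero on the circle, and therefore so does $\mu$. The shift in Definition 1 thus satisfies $|j|\le d$. Absorbing it, write $\mu=P/Q$ with $\deg P,\deg Q\le2d$, normalized so that $\|Q\|=1$. Then $\|P\|\ge\frac12$.

Put $r=Q\Lambda-P$, so that $\|r\|\le m^{-1/2}$. Bernstein's inequality and the bounds $\|\dot\Lambda\|\lesssim A$ and $\|\ddot\Lambda\|\lesssim A+A^2$ give $\|\ddot r\|\lesssim\ell^2$. Landau's inequality $\|\dot r\|^2\le4\|r\|\|\ddot r\|$ then gives $\|\dot r\|\lesssim\ell m^{-1/4}$.

Since $\lambda\dot\Lambda=m\dot\lambda\Lambda$, we have
$$V:=\lambda(\dot PQ-P\dot Q)-m\dot\lambda PQ=-\lambda(\dot rQ-r\dot Q)+m\dot\lambda Qr.$$
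The second expression shows that $\|V\|\lesssim\ell m^{-1/4}$, so $\|V\|\le m^{-1/5}$ for large $m$. The first shows that $V$ is a Laurent polynomial with no power of $z$ above $4d+k$. By the maximum principle,
$$|V(z)|\le|z|^{4d+k}m^{-1/5}\qquad(|z|\ge1).\tag{16}$$

*A point where $V$ is not small.* Define $R$ by $AR^k=Md$, where $M$ is a large constant fixed before $m$ is taken large. Since $d\gtrsim A$, we have $R\ge R_0$. On the annulus $R\le|z|\le2R$, (15) gives $|\lambda|\le\frac32$ and $|m\dot\lambda|\ge\kappa Md$.

Let $z_i$ be the zeros of $PQ$, of which there are at most $4d$. The area average of $(|z|+|z_i|)/|z-z_i|$ over the annulus is at most an absolute constant $C_*$. So some point $z$ of the annulus satisfies
$$\sum_i\frac{|z|+|z_i|}{|z-z_i|}\le4C_*d.$$
At this point, $|\dot P/P-\dot Q/Q|\le4C_*d$. The product of the summands is at most $e^{4C_*d}$. Writing $\tau$ for the leading coefficient of $PQ$, we obtain
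$$|P(z)Q(z)|\ge e^{-4C_*d}\,|\tau|\prod_i(1+|z_i|)\ge e^{-4C_*d}\|P\|\|Q\|\ge\tfrac12e^{-4C_*d}.$$
For $M$ large enough, it follows that
$$|V(z)|\ge|P(z)Q(z)|\,(\kappa M-6C_*)d\ge\tfrac12e^{-4C_*d}.$$
Comparison with (16) gives $\ell\lesssim d\log(2+R)$. Since $R^k\le M\ell/A$, this proves (14) and completes the proof of Theorem 3. ∎
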